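# Integrals of Borcherds forms without exceptions

Claude

*Autonomous unpublished manuscript*

## Introduction

Fix an even lattice $M$, with dual $M^\sharp$, in a rational quadratic space $(V,Q)$ of signature $(n,2)$, $n\ge1$. Let $X=\Gamma\backslash D$ be a connected arithmetic quotient of the associated hermitian domain. Borcherds [3] lifts a weakly holomorphic modular form
$$f(\tau)=\sum_m c(m)\,q^m,\qquad c(m)=\sum_{\mu\in M^\sharp/M}c_\mu(m)\,\varphi_\mu ,$$
of weight $1-\frac n2$ with integral principal part to a meromorphic modular form $\Psi(f)$ on $X$. Our subject is the mean
$$\kappa_X(f)=-\operatorname{vol}(X)^{-1}\int_X\log\|\Psi(z,f)\|^2\,d\mu(z).\tag{0.1}$$

Each even vector $w\in\mathbb C[M^\sharp/M]$ supported on isotropic classes defines an Eisenstein series of weight $\frac n2+1$ with a parameter $s$. Let $a(m,s;w)$ be the limit of its $q^m$-coefficient as $\operatorname{Im}\tau\to\infty$. With $C_0=\log(2\pi)+\Gamma'(1)$ and $a'=\partial a/\partial s$, put
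$$\kappa_E(f)=\sum_{m>0}\langle c(-m),a'(m,\tfrac n2;\varphi_0)\rangle+\tfrac12C_0\,c_0(0).\tag{0.2}$$
Kudla [14, Main Theorem 2.12] proved that (0.1) equals (0.2) under two restrictions. First, $X$ must be replaced by the whole Shimura variety, which is usually disconnected. Second, $V$ must not be *exceptional*, that is, isotropic of dimension 3 or split of dimension 4. This excludes modular curves and their products.

We remove both restrictions. In each case the identity acquires a correction term, which we determine. Put
$$\delta(f;w)=\langle c(0),w\rangle+\sum_{m>0}\langle c(-m),a(m,\tfrac n2;w)\rangle .\tag{0.3}$$
For a primitive isotropic vector $e\in M$ with $(e,M)=N\mathbb Z$, put
$$u_e=-\sum_{j=1}^{N-1}\log\big|1-\exp(2\pi i j/N)\big|\;\varphi_{je/N}.\tag{0.4}$$

An exceptional $V$ may be identified with $\mathrm{Mat}_2(\mathbb Q)$ or its trace zero subspace, with $Q=\alpha\det$ and $\alpha>0$. Then $D=\mathfrak H^n$. After shrinking $\Gamma$, a fundamental domain is tiled by sets $\gamma_j\mathcal F^n$, $1\le j\le J$, where $\gamma_j\in \mathrm{SL}_2(\mathbb Z)^n$ and $\mathcal F$ is the standard modular domain. Let $\mathcal F_T$ be the part of $\mathcal F$ of height at most $T$, and let $X_T=\bigcup_j\gamma_j\mathcal F_T^n$. Set $e_0=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, choose $\lambda_j>0$ so that $e_j=\lambda_j\gamma_je_0$ is primitive in $M$, and define
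$$w_M=C_1\varphi_0+\frac1J\sum_{j=1}^J\Big(u_{e_j}+\tfrac12\log(\alpha\lambda_j^2)\,\varphi_0\Big),\tag{0.5}$$
$$C_1=\tfrac32\log(4\pi)-\tfrac12\Gamma'(1)-2-2\frac{\zeta'(-1)}{\zeta(-1)}.$$

**Theorem I.** *If $V$ is exceptional, then for every $M$ and $f$, as $T\to\infty$,*
$$-\frac1{\operatorname{vol}(X)}\int_{X_T}\log\|\Psi(f)\|^2\,d\mu=\delta(f;\varphi_0)\log T+\kappa_E(f)+\delta(f;w_M)+o(1).$$

**Theorem II.** *If $V$ is not exceptional, then on every connected quotient $X$,*
$$\kappa_X(f)-\kappa_E(f)=\begin{cases}\frac12(f,h)&\text{if } n=1,\\ \delta(f;u_e)&\text{if } n=2\text{ and } V\text{ is isotropic},\\ 0&\text{otherwise.}\end{cases}$$
*Here $e\in M$ is any primitive isotropic vector, and $(f,h)$ is the regularized Petersson product with the explicit weight $\frac12$ cusp form (2.5). If $f$ is weakly holomorphic with rational coefficients, the difference is a rational linear combination of logarithms of fundamental units of real quadratic fields.*

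Both formulas extend to the Green functions of harmonic Maass forms. Moreover, if $f$ is orthogonal to the holomorphic forms of its weight, then (0.1) converges absolutely and $\kappa_X(f)=\kappa_E(f)$ for every $V$ and $X$. Subtracting a holomorphic form from $f$ always achieves this and does not change the divisor on $X$.

Kudla also proposed studying Borcherds' theta lift $\Phi(f)$ in other signatures. Main Theorem 2.6 treats every indefinite space of dimension at least 3. Apart from signature $(2,1)$, where corrections again occur, the answer is as follows.

**Theorem III.** *Let $V$ be indefinite of signature $(n,r)\neq(2,1)$, with $r\ne2$ and $n+r\ge3$. Define $a(m,s;w)$ using weight $\frac{n-r}2+2$. Then*
$$\frac1{\operatorname{vol}(X)}\int_X\Phi(z,f)\,d\mu(z)=\frac2{r-2}\sum_{m>0}\big\langle c(-m),a(m,\tfrac{n+r}2-1;\varphi_0)\big\rangle .$$

None of the corrections in Theorems I and II can be omitted. For example, there is an input on the product of two level one modular curves with $\kappa_E=0$ and with convergent integral $\kappa_X=(p^2-1)\log p$. On a Hilbert modular surface for $F=\mathbb Q(\sqrt p)$, there is one with $\kappa_E=0$ and $\kappa_X=2h_F\log\varepsilon_F$.

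The closest earlier results are these. Bruinier and Kühn [6] integrate one normalized Green function for each Heegner divisor over a connected quotient, when $n\ge3$ or when $n=2$ and the Witt index is one. The case $n\ge3$ of Theorem II is therefore theirs. Gutierrez Terradillos [11] treats the modular curve of level one, using the second term identity of Gan, Qiu and Takeda [10], in which a residual term is unspecified. Related integrals of Kudla's Green functions appear in Du and Yang [8] for $X_0(N)$, and in Berndt and Kühn [1] for $X(1)^2$. For theta integrals over modular curves, see Funke [9] and Bruinier, Funke and Imamoğlu [5]. Rohrlich [18] evaluates log-norm integrals on noncompact curves in terms of a Kronecker limit function.

As in [14], we integrate the theta kernel first and then use the Stokes argument of [3, §9]. We identify the theta integral through its differential equation, a method going back to Siegel and Maass; see [23], [12] and [15]. This leaves an unknown term in a finite dimensional space, dual to the space of *holomorphic* inputs. The Borcherds forms of those inputs have no zeros, and their means can be computed directly.

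Section 1 fixes notation. Section 2 deduces the main theorem from two statements, which are proved in sections 3 and 4. Examples and complements follow.

**Contents**

§1. Borcherds forms and their means
§2. Computation of the regularized integral
§3. Convergence estimates
§4. Formulas for theta integrals and degrees
§5. Examples
§6. Complements

## §1. Borcherds forms and their means

From now on $V$ has signature $(n,r)$, with $n,r\ge1$ and $n+r\ge3$, and $(x,x)=2Q(x)$. Put
$$\ell=\frac{n-r}2,\qquad s_0=\frac{n+r}2-1,\qquad A=M^\sharp/M .$$
Let $\rho$ be the Weil representation of $\mathrm{Mp}_2(\mathbb Z)$ on $\mathbb C[A]$. Let $\langle\,,\rangle$ be the bilinear form for which the basis $\varphi_\mu$ is orthonormal. We write $\tau=u+iv$, and write Fourier expansions as $G=\sum_mG_m(v)q^m$.

Let $D$ be the connected space of negative $r$-planes in $V(\mathbb R)$. If $x_z$ is the projection of $x$ to $z\in D$, set $R(x,z)=-(x_z,x_z)$ and $(x,x)_z=(x,x)+2R(x,z)$. The theta function
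$$\vartheta(\tau,z)=v^{r/2}\sum_{x\in M^\sharp}e^{-2\pi vR(x,z)}\,q^{Q(x)}\,\varphi_x\tag{1.1}$$
has weight $\ell$ and type $\rho$ [3, §4]. Its terms have absolute value $v^{r/2}e^{-\pi v(x,x)_z}$. Replacing $Q$ by $-Q$ and $z$ by $z^\perp$ has the effect
$$\vartheta\longmapsto v^{\ell}\,\overline\vartheta .\tag{1.2}$$

In weight $k$ the Maass operators are $\mathbf L=-2iv^2\partial_{\bar\tau}$ and $\mathbf R=2i\partial_\tau+k/v$. In weight $\ell$ put
$$\mathcal D=4\mathbf L\mathbf R+n(2-r)=4\mathbf R\mathbf L+r(2-n).\tag{1.3}$$
The Casimir identity for the Weil representation [22, §1] reads
$$\mathcal D\vartheta=\Delta\vartheta,\tag{1.4}$$
where $\Delta$ is a constant multiple of the Laplace operator of $D$.

A *harmonic Maass form* will mean a smooth form $f$ of weight $-\ell$ and type $\bar\rho$ such that $v^{-\ell-2}\,\overline{\mathbf Lf}$ is a holomorphic cusp form and
$$f=\sum_{m\ge0}c(-m)q^{-m}+O(e^{-\epsilon v}),\tag{1.5}$$
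with a finite sum and $\epsilon>0$; see [4]. Let $\mathcal H$ be the subspace of forms holomorphic on $\mathfrak H$ and at the cusp. For $G$ of weight $\ell$, define
$$[f,G]=\operatorname*{CT}_{\sigma=0}\ \lim_{T\to\infty}\int_{\mathcal F_T}\langle f,G\rangle\,v^{-\sigma}\,\frac{du\,dv}{v^2},$$
where CT is the constant Laurent coefficient of the continuation from $\operatorname{Re}\sigma\gg0$. Suppose the truncated integral at $\sigma=0$ is a finite combination of terms $T^a(\log T)^j$, up to $O(T^{-\epsilon})$. Integration by parts then shows that $[f,G]$ is the coefficient with $a=j=0$.

The theta lift is $\Phi(z,f)=[f,\vartheta(\cdot,z)]$. The regularized Petersson product with $g\in\mathcal H$ is $(f,g)=[f,v^{-\ell}\bar g]$. When $r=2$, put
$$\Lambda(z,f)=\tfrac12\Phi(z,f)+\tfrac12C_0\,c_0(0).\tag{1.6}$$

We need the following from [3, Theorem 13.3], in the normalization of [14]. Let $r=2$, and let $f$ be weakly holomorphic with integral principal part.

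- We have $\Lambda=-\log\|\Psi(f)\|^2$, and $\operatorname{div}\Psi(f)^2=\sum_{\mu}\sum_{m>0}c_\mu(-m)Z(m,\mu)$. Here $Z(m,\mu)$ is the sum of the divisors $D_x=\{z\perp x\}$ over the $\Gamma$-orbits of $x\in\mu+M$ with $Q(x)=m$.
- A primitive isotropic $e\in M$ realizes $D$ as a tube domain with coordinate $Z$, in which $\|\Psi\|^2=|\Psi(Z)|^2R(e,z)^{-c_0(0)/2}$.
- For $\operatorname{Im}Z$ in a nonempty open set, $\Psi(Z)$ is $C\exp(2\pi i(\varrho,Z))$ times a convergent product of powers of factors $1-\xi\exp(2\pi i(\lambda,Z))$. Here $\varrho$ is real, $|\xi|=1$, $|\exp(2\pi i(\lambda,Z))|<1$, and $\log|C|^2=-\langle c(0),u_e\rangle$.

**Lemma 1.1.** *Let $r=2$, let $e\in M$ be primitive isotropic, and let $g\in\mathcal H$ have constant term $c(0)$. Then $\Lambda(z,g)-\frac12c_0(0)\log R(e,z)$ is pluriharmonic. Its mean over $\operatorname{Re}Z$ is $\langle c(0),u_e\rangle$ plus a linear form in $\operatorname{Im}Z$.*

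*Proof.* The space $\mathcal H$ has a basis with integral Fourier coefficients [16], so we may assume that $g$ is integral. The function is then $-\log|\Psi(Z)|^2$, and $\Psi$ has no zeros or poles. Its mean is pluriharmonic and depends only on $\operatorname{Im}Z$, so it is affine. The product expansion identifies it on an open set. ∎

Let $\Gamma\subset \mathrm{SO}(V)(\mathbb R)^+$ be a neat arithmetic group preserving $M$ and acting trivially on $A$. Write $\operatorname{Av}$ for the mean over $X=\Gamma\backslash D$. Shrinking $\Gamma$ does not change it. If $V$ is not exceptional, Weil's criterion [24, Proposition 8] gives
$$\sum_{x\in M^\sharp}e^{-t(x,x)_z}\in L^1(X)\qquad(t>0).\tag{1.7}$$
In that case we put $\operatorname{Av}_T=\operatorname{Av}$.

If $V$ is exceptional, put $\nu=\dim V-2$ and use the matrix model of the introduction. In signature $(2,1)$, apply that model and (0.5) to $-Q$. The group $\mathrm{SL}_2^\nu$ acts by $x\mapsto g_1xg_2^{-1}$. For $z=(g_1i,g_2i)\in\mathfrak H^\nu$,
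$$(x,x)_z=\alpha\,\|g_1^{-1}xg_2\|^2,\tag{1.8}$$
where $\|\cdot\|^2$ is the sum of the squares of the entries. We write $y_k=\operatorname{Im}z_k$, with the convention $g_1=g_2$, $z_1=z_2$ when $\nu=1$. Define
$$\operatorname{Av}_T\phi=\frac1J\Big(\frac3\pi\Big)^{\nu}\sum_{j}\int_{\mathcal F_T^\nu}\phi(\gamma_jz)\,d\mu(z),$$
with the hyperbolic measure on each factor.

## §2. Computation of the regularized integral

Define a finite dimensional space of forms of weight $\ell$ and type $\rho$ by
$$\mathcal N=\begin{cases}\{v^{-\ell}\bar g: g\in\mathcal H\}&\text{if }(n,r)=(1,2)\text{ or }(2,2),\\ \{\text{holomorphic modular forms}\}&\text{if }(n,r)=(2,1),\\ 0&\text{otherwise.}\end{cases}$$
It is killed by $\mathbf R$ in the first case and by $\mathbf L$ in the second, hence always by $\mathcal D$.

**Lemma 2.1.** *Let $U$ be a smooth form of weight $\ell$ and type $\rho$, of polynomial growth, with $\mathcal D^2U=0$ and $U_0(v)=o(v^{r/2})$. Then $U\in\mathcal N$.*

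*Proof.* On functions of $v$ we have $\mathcal D=(2v\partial_v-r)(2v\partial_v+n-2)$. Hence $U_0=v^{1-n/2}(w_1+w_2\log v)$ for some vectors $w_1,w_2$. An automorphic form differs from its constant term by a rapidly decreasing function [17, I.2]. So every form $G$ of weight $k$ obtained from $U$ by Maass operators satisfies
$$v^{k/2}|G|\ll v^{(1-s_0)/2}\log v\qquad(v\to\infty).$$
Since $s_0>0$, these forms are square integrable, and the adjointness of $\mathbf R$ and $-\mathbf L$ holds for them without boundary terms. Thus $\|\mathcal DU\|^2=(U,\mathcal D^2U)=0$. Now (1.3) gives
$$4\|\mathbf RU\|^2=n(2-r)\|U\|^2,\qquad 4\|\mathbf LU\|^2=r(2-n)\|U\|^2 .$$
If $n>2$ or $r>2$, then $U=0$. If $r=2$, then $\mathbf RU=0$, so $v^\ell\bar U$ is holomorphic. If $n=2$, then $U$ is holomorphic. ∎

Let $w$ be invariant under $\mu\mapsto-\mu$ and supported on classes with $Q(\mu)\in\mathbb Z$. For $k\in\{\ell,\ell+2\}$ put
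$$E_k(\tau,s;w)=\sum_{\gamma\in\Gamma_\infty\backslash \mathrm{SL}_2(\mathbb Z)}\big(v^{(s+1-k)/2}\,w\big)\big|_{k,\rho}\gamma ,$$
where $\Gamma_\infty$ is the upper triangular subgroup. This converges for $\operatorname{Re}s>1$ and continues meromorphically. Its Laurent coefficients are automorphic forms orthogonal to cusp forms [17, IV]. Its constant term has the shape
$$v^{(1+s-k)/2}w+v^{(1-s-k)/2}B_k(s)w.\tag{2.1}$$
For $m>0$, its $m$-th coefficient is a meromorphic function of $s$ times
$$(4\pi mv)^{-k/2}e^{2\pi mv}W_{k/2,s/2}(4\pi mv)=1+O(v^{-1}),\tag{2.2}$$
with an estimate locally uniform in $s$. For $k=\ell+2$, this meromorphic function is $a(m,s;w)$. Termwise differentiation gives
$$\mathbf LE_{\ell+2}=\tfrac12(s-\ell-1)E_\ell,\qquad \mathbf RE_\ell=\tfrac12(s+\ell+1)E_{\ell+2},\qquad \mathcal DE_\ell=(s^2-s_0^2)E_\ell .\tag{2.3}$$
Below, Res and CT refer to $s=s_0$.

**Corollary 2.2.** *The series $E_\ell(s;w)$ has at most a simple pole at $s_0$, with residue in $\mathcal N$. Outside signature $(2,1)$, the series $E_{\ell+2}(s;w)$ is holomorphic at $s_0$.*

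*Proof.* Suppose the pole has order $d\ge2$. The coefficient $G$ of $(s-s_0)^{1-d}$ satisfies $\mathcal DG\ne0$ and $\mathcal D^2G=0$, and $G_0=o(v^{r/2})$ by (2.1). This contradicts Lemma 2.1. The same lemma puts the residue in $\mathcal N$. The last claim follows from (2.3), since $\mathbf R\mathcal N=0$ outside signature $(2,1)$. ∎

Let $\epsilon_r=1$ if $r=2$ and $\epsilon_r=0$ otherwise, and put
$$P(s,f;w)=\frac1{s-\ell-1}\Big(\epsilon_r\langle c(0),w\rangle+\sum_{m>0}\langle c(-m),a(m,s;w)\rangle\Big).\tag{2.4}$$

**Proposition 2.3.** *We have $[f,\operatorname{Res}E_\ell(s;w)]=2\operatorname{Res}P(s,f;w)$ and $[f,\operatorname{CT}E_\ell(s;w)]=2\operatorname{CT}P(s,f;w)$.*

*Proof.* Let $G$ be a Laurent coefficient of $2(s-\ell-1)^{-1}E_{\ell+2}$. By (2.3), $\mathbf LG$ is the corresponding coefficient of $E_\ell$. Stokes' theorem for $\langle f,G\rangle d\tau$ gives
$$\int_{\mathcal F_T}\langle f,\mathbf LG\rangle\,d\mu=\int_0^1\langle f,G\rangle(u+iT)\,du-\int_{\mathcal F_T}\langle \mathbf Lf,G\rangle\,d\mu .$$
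The last integral decays exponentially, because $G$ is orthogonal to cusp forms. By (1.5), the right side is therefore $\sum_{m\ge0}\langle c(-m),G_m(T)\rangle$, up to an exponentially small error.

We read off the coefficient of $T^0(\log T)^0$. For $m>0$, use (2.2). For $m=0$, the two exponents in (2.1) specialize to $\frac r2-1$ and $-\frac n2$. Only the first can contribute, and only when $r=2$. The total is the corresponding coefficient of $2P$. ∎

The next statement is established in section 3.

**Proposition 2.4.** *There are forms $I^{\log}\in\mathcal N$ and $I$ of weight $\ell$ such that*
$$\operatorname{Av}_T\vartheta=I^{\log}\log T+I+o(1),\qquad \operatorname{Av}_T\Phi(f)=[f,I^{\log}]\log T+[f,I]+o(1).$$
*The function $\Phi(f)$ is integrable if $V$ is not exceptional, or if $[f,\mathcal N]=0$.*

One more definition is needed. Suppose $V$ is anisotropic of signature $(1,2)$. It is the trace zero part of an indefinite division quaternion algebra $B$, with $Q=\alpha\operatorname{Nrd}$. A vector $x_0\in V$ with $Q(x_0)=-m<0$ generates the real quadratic field $F_m=\mathbb Q(\sqrt{m/\alpha})$. Let $\chi_m$ be its idele class character.

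On the quadric $Q=-m$ in $V(\mathbb Q_p)$, the function $gx_0g^{-1}\mapsto\chi_{m,p}(\operatorname{Nrd}g)$ is well defined and locally constant. Let $\sigma_p(m,\mu)\in\mathbb Q$ be its mean, for an invariant measure, over the points lying in $\mu+M_p$. For almost all $p$ these points form one orbit under the units of a maximal order, and $\sigma_p=1$.

We shall see that the term of index $-m$ in $E_{-1/2}(\tau,\frac12;\varphi_0)$ has the form $v^{1/2}\bar q^{\,m}\sum_\mu b_\mu(m)\varphi_\mu$. Put
$$h=\sum_{\mu}\sum_{m>0}b_\mu(m)\Big(\prod_p\sigma_p(m,\mu)\Big)q^m\varphi_\mu ,\tag{2.5}$$
omitting terms for which $x_0$ does not exist or one of the local sets is empty. In signature $(2,1)$, define $h$ using $-Q$.

**Theorem 2.5.** *We have $I^{\log}=\operatorname{Res}E_\ell(s;\varphi_0)$ and $I=\operatorname{CT}E_\ell(s;\varphi_0)+U$, where $U\in\mathcal N$ is given by*
$$U=\begin{cases}\operatorname{Res}E_\ell(s;w_M)&V\text{ exceptional},\\ \operatorname{Res}E_\ell(s;u_e)&V\text{ of signature }(2,2)\text{ and Witt index }1,\\ v^{1/2}\,\bar h&V\text{ anisotropic of signature }(1,2),\\ h&V\text{ anisotropic of signature }(2,1),\\ 0&\text{otherwise.}\end{cases}$$

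This is proved in section 4. With Propositions 2.3 and 2.4, it yields parts (i) and (ii) of our main result. Part (iii) is proved at the end of section 4.

**Main Theorem 2.6.** *Let $M$ be any indefinite even lattice of rank at least 3, let $X=\Gamma\backslash D$, and let $f$ be a harmonic Maass form of weight $-\ell$.*

*(i) With $U$ as in Theorem 2.5,*
$$\tfrac12\operatorname{Av}_T\Phi(f)=\operatorname{Res}P(s,f;\varphi_0)\,\log T+\operatorname{CT}P(s,f;\varphi_0)+\tfrac12[f,U]+o(1).$$
*When $U=\operatorname{Res}E_\ell(s;w)$, the term $\frac12[f,U]$ equals $\operatorname{Res}P(s,f;w)$.*

*(ii) If $V$ is not exceptional, or if $[f,\mathcal N]=0$, then $\Phi(f)$ is integrable and the coefficient of $\log T$ vanishes. In the second case $[f,U]=0$ as well.*

*(iii) If $r=2$ and $\Omega$ is the Chern form of the dual tautological bundle, then for $m>0$,*
$$a(m,s_0;\varphi_0)=\Big(\int_X\Omega^n\Big)^{-1}\sum_\mu\Big(\int_{Z(m,\mu)}\Omega^{n-1}\Big)\varphi_\mu .$$

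For $r=2$ we have $\ell+1=s_0$, so
$$\operatorname{Res}P(s,f;w)=\delta(f;w),\qquad \operatorname{CT}P(s,f;\varphi_0)=\kappa_E(f)-\tfrac12C_0c_0(0).$$
By (1.6), this gives the formulas of Theorems I and II. Theorem III follows from $s_0-\ell-1=r-2$. The assertion about units is proved in section 4.

## §3. Convergence estimates

Suppose first that $V$ is exceptional. Divide each tile $\gamma_j\mathcal F^\nu$ into $\nu$ pieces, according to which of $y_1,y_2$ is larger. Let $Y_i$ be the function on $X$ equal to $\max(y_1,y_2)$ at a point $\gamma_jz$ of the $i$-th piece, and to zero elsewhere. Since $\mathcal F_y$ has area $\frac\pi3-\frac1y$ for $y\ge1$, there are constants $\beta_i$ with
$$\operatorname{Av}_TY_i=\frac3{\pi J}\log T+\beta_i+o(1).\tag{3.1}$$

**Proposition 3.1.** *There are $\theta_i\in\mathcal N$ such that*
$$\vartheta(\tau,z)=v^{r/2}\varphi_0+\sum_iY_i(z)\,\theta_i(\tau)+\vartheta^\flat(\tau,z),\tag{3.2}$$
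*where $\vartheta^\flat(\tau,\gamma_jz)\ll v^{r/2-1/4}(y_1\cdots y_\nu)^{1/2}$ for $v\ge\frac12$ and $z\in\mathcal F^\nu$. In signature $(2,1)$, for each $m>0$, we also have $\vartheta^\flat_m\ll v^{1/2}$ for $v\ge1$, uniformly in $z$.*

*Proof.* Replacing $M$ by $\gamma_j^{-1}M$, we may take $\gamma_j=1$. For the first assertion we may assume $r=2$, by (1.2), and $y_1\ge y_2$, by symmetry. The entries of $x=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in M^\sharp$ have bounded denominators. By (1.8),
$$v\,(x,x)_z\asymp t_aa^2+t_bb^2+t_cc^2+t_dd^2,$$
$$t_a=\frac{vy_2}{y_1},\qquad t_b=\frac v{y_1y_2},\qquad t_c=vy_1y_2,\qquad t_d=\frac{vy_1}{y_2}.$$
Note that $t_b\ll t_a\le t_d\ll t_c$. We repeatedly use $\sum_{k\neq0}e^{-tk^2}\ll t^{-1/2}$, valid for all $t>0$. If $y_1\le2vy_2$, then $t_a,t_c,t_d\gg1$, so
$$\vartheta-v\varphi_0\ll v\,t_b^{-1/2}=(vy_1y_2)^{1/2}.\tag{3.3}$$

*The case $\nu=2$.* Suppose $y_1\ge2vy_2$. The terms with $(c,d)\ne0$ contribute
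$$\ll v\,(t_at_bt_d)^{-1/2}\ll(y_1y_2)^{1/2}.$$
On the isotropic plane $c=d=0$, the form $v(x,x)_z$ has determinant a constant times $v^2/y_1^2$. Apply Poisson summation on each coset in this plane. The zero frequency gives $y_1\theta$ for a constant vector $\theta$. The other frequencies give $O(y_1t_a^{1/2})=O((vy_1y_2)^{1/2})$.

In this range $v\ll(vy_1y_2)^{1/2}$, so $\vartheta^\flat\ll(vy_1y_2)^{1/2}$. For $y_1\le2vy_2$ the same bound follows from (3.3), since then $y_1\ll(vy_1y_2)^{1/2}$.

*The case $\nu=1$.* Write $y=y_1=y_2$. The terms with $c\neq0$ contribute $\ll v(1+t_b^{-1/2})t_c^{-1/2}\ll v$. For $c=0$ we have
$$Q(x)=-\alpha a^2,\qquad (x,x)_z=2\alpha a^2+\alpha\,(b+2a\operatorname{Re}z)^2/y^2 .$$
For fixed $a$ and a fixed class in $A$, the entry $b$ runs over a coset of $\lambda\mathbb Z$, where $\lambda e_0$ is primitive in $M$. Comparison with the integral gives
$$\sum_b\exp\big(-\pi\alpha v(b+2a\operatorname{Re}z)^2/y^2\big)=\frac y{\lambda\sqrt{\alpha v}}+O(1).\tag{3.4}$$
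Thus $\vartheta^\flat\ll v$, if we take
$$\theta=\frac{v^{1/2}}{\lambda\sqrt\alpha}\sum_{x\in M^\sharp/\mathbb Z\lambda e_0,\ c=0}\bar q^{\,\alpha a^2}\varphi_x .$$
Also $\vartheta^\flat\ll v^{1/2}y$, by (3.3). The geometric mean of these two bounds is $v^{3/4}y^{1/2}$.

In both cases $\theta=\lim_{y_1\to\infty}\vartheta/y_1$. So $\theta$ is modular, and its shape puts it in $\mathcal N$.

Finally, consider $\vartheta_m$ in signature $(2,1)$. At most two values of $a$ occur with $c=0$, and by (3.4) they contribute $y\theta_m+O(v^{1/2})$. By monotonicity in (1.1), the terms with $c\ne0$ contribute at most $v^{1/2}$ times their sum at $v=1$. We saw above that this sum is bounded. ∎

If $V$ is not exceptional, we define $\vartheta^\flat$ by (3.2) with no terms $Y_i$. In all cases, the first formula of Proposition 2.4 holds with
$$I^{\log}=\frac3{\pi J}\sum_i\theta_i,\qquad I=v^{r/2}\varphi_0+\sum_i\beta_i\theta_i+\operatorname{Av}\vartheta^\flat ,$$
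where $I^{\log}=0$ in the nonexceptional case. Moreover
$$I=v^{r/2}\big(\varphi_0+o(1)\big)\qquad(v\to\infty),\tag{3.5}$$
by Proposition 3.1, or by (1.7) and dominated convergence.

**Proposition 3.2.** *The form $U=I-\operatorname{CT}E_\ell(s;\varphi_0)$ lies in $\mathcal N$. If $V$ is not exceptional, then $\operatorname{Res}E_\ell(s;\varphi_0)=0$.*

*Proof.* Let $\mathcal K$ be convolution on $D$ with a smooth, nonnegative, compactly supported radial kernel of mass one, positive at the centre. Apply $\mathcal K$ to the characteristic functions of an exhaustion of $X$ by compact sets. This gives $\chi_k\in C_c^\infty(X)$ such that $\chi_k$ and $\Delta\chi_k$ are uniformly bounded, and $\chi_k=1$ on any given compact set for large $k$.

Put $\tilde\vartheta=\vartheta-\sum Y_i\theta_i$. Locally uniformly in $\tau$, it is dominated by an integrable function on $X$. By (1.4) and $\mathcal D\theta_i=0$,
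$$\mathcal D\operatorname{Av}(\chi_k\tilde\vartheta)=\operatorname{Av}(\tilde\vartheta\,\Delta\chi_k)+\sum_i\operatorname{Av}(Y_i\,\Delta\chi_k)\,\theta_i .$$
The left side tends to $\mathcal DI$ as a distribution, and the first term on the right tends to zero. Hence $\mathcal DI$ lies in the finite dimensional span of the $\theta_i$. So $\mathcal D^2I=0$, and $I$ is smooth by elliptic regularity.

Also $\mathcal D\operatorname{CT}E_\ell=2s_0\operatorname{Res}E_\ell\in\mathcal N$. By (2.1) and (3.5), Lemma 2.1 applies to $U$. If $V$ is not exceptional, then $\mathcal DI=0=\mathcal DU$, so the residue vanishes. ∎

*Proof of Proposition 2.4.* We claim that, for $v\ge1$ and each fixed $m>0$,
$$\operatorname{Av}|\vartheta^\flat|\ll v^{3/4},\qquad \operatorname{Av}|\vartheta^\flat_m|\ll v^{1/2}.\tag{3.6}$$

For exceptional $V$, the first bound follows from Proposition 3.1. Otherwise, $(x,x)_z\ge2|Q(x)|$ and (1.7) show that the terms with $Q(x)\neq0$ have exponentially small mean absolute value. The terms with $Q(x)=0$, $x\ne0$ are nonnegative. Their mean is $I_0-v^{r/2}\varphi_0$, which is $O(v^{3/4})$ by Proposition 3.2 and (2.1).

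The second bound is part of Proposition 3.1 when $V$ is exceptional of signature $(2,1)$. In all other cases $\vartheta_m^\flat=\vartheta_m$ has nonnegative components. Its mean is $I_m(v)$, which is bounded by Proposition 3.2 and (2.2).

On $\mathcal F$, the form $f$ is $\sum_{m>0}c(-m)q^{-m}$ plus a bounded function. Therefore (3.6) gives
$$\int_1^\infty\operatorname{Av}\Big|\int_0^1\langle f,\vartheta^\flat\rangle\,du\Big|\,\frac{dv}{v^2}<\infty .$$
The compact region $\mathcal F_1$ causes no difficulty. By Fubini's theorem, $[f,\tilde\vartheta]$ is integrable on $X$, with mean $[f,\operatorname{Av}\tilde\vartheta]$. Since
$$\Phi(f)=\sum_i[f,\theta_i]\,Y_i+[f,\tilde\vartheta],\tag{3.7}$$
the proposition follows from (3.1). ∎

The $Y_i$ have disjoint supports, so (3.7) gives an exact criterion: $\Phi(f)$ is integrable if and only if every $[f,\theta_i]$ vanishes.

## §4. Formulas for theta integrals and degrees

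By Proposition 3.2 and (1.2), it remains to prove Theorem 2.5 for $r=2$ and $n\le2$. Here the pairing $[\,,]$ between $\mathcal H$ and $\mathcal N$ is perfect. For $g\in\mathcal H$ with constant term $c(0)$, Proposition 2.3 gives
$$[g,\operatorname{Res}E_\ell(s;w)]=2\langle c(0),w\rangle,\qquad [g,\operatorname{CT}E_\ell(s;w)]=0.\tag{4.1}$$
Hence, by Proposition 2.4,
$$\operatorname{Av}_T\Phi(g)=[g,I^{\log}]\log T+[g,U]+o(1).\tag{4.2}$$

### The exceptional cases

Lifts of holomorphic inputs are often eta quotients; see [2] for signature $(2,2)$. We only need their norms down to level one. Put
$$\psi(z)=\frac1J\sum_j\Lambda(\gamma_jz,g)+\tfrac12c_0(0)\log\big(y_1y_2\,|\eta(z_1)\eta(z_2)|^4\big).$$
This is invariant under $\mathrm{SL}_2(\mathbb Z)^\nu$. By (1.8), $R(e_j,\gamma_jz)=\alpha\lambda_j^2/(2y_1y_2)$, so $\psi$ is pluriharmonic by Lemma 1.1. Since $g$ is bounded on $\mathcal F$, Proposition 3.1 gives $\psi\ll\max(y_1,y_2)$ on $\mathcal F^\nu$.

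In each variable separately, $\psi$ is thus a harmonic function of logarithmic growth on the $j$-line. By Liouville's theorem it is constant. Take the mean over the real parts and compare constant terms in Lemma 1.1. This gives
$$\psi=\frac1J\sum_j\Big(\langle c(0),u_{e_j}\rangle+\tfrac12c_0(0)\log\frac{\alpha\lambda_j^2}2\Big).\tag{4.3}$$

As in [18], we now use the Kronecker limit formula. The level one series $\mathcal E(z,s)=\sum_{\Gamma_\infty\backslash \mathrm{SL}_2(\mathbb Z)}\operatorname{Im}(\gamma z)^s$ satisfies
$$\frac\pi3\,\mathcal E(z,s)=\frac1{s-1}+C_2-\log(y|\eta(z)|^4)+O(s-1),$$
$$C_2=2-2\log(4\pi)+2\frac{\zeta'(-1)}{\zeta(-1)} .$$
If its constant term is $y^s+\phi(s)y^{1-s}$, Green's formula gives
$$\int_{\mathcal F_T}\mathcal E\,d\mu=\frac{T^{s-1}}{s-1}-\phi(s)\frac{T^{-s}}s .$$
Comparing constant Laurent coefficients at $s=1$, we obtain
$$\frac3\pi\int_{\mathcal F_T}\log(y|\eta|^4)\,d\mu=-\log T+C_2+o(1).$$

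It follows that $\operatorname{Av}_T\Lambda(g)=\psi+c_0(0)(\log T-C_2)+o(1)$. Since $C_1=-\frac12\log2-\frac12C_0-C_2$, formulas (1.6) and (4.3) give
$$\tfrac12\operatorname{Av}_T\Phi(g)=c_0(0)\log T+\langle c(0),w_M\rangle+o(1).$$
By (4.1) and (4.2), $I^{\log}=\operatorname{Res}E_\ell(s;\varphi_0)$ and $U=\operatorname{Res}E_\ell(s;w_M)$.

### The other spaces of signature (2,2)

Here $\mathcal H$ and $\mathcal N$ consist of constant invariant vectors.

Suppose $V$ is anisotropic, and take $g=\bar U$. Then $\langle g,I\rangle$ is an invariant harmonic function on $\mathfrak H$. There are no nonzero isotropic vectors, so it equals $c_0(0)v+o(1)$ at the cusp. Liouville's theorem forces it to vanish. By (4.1), $[g,U]=[g,I]=0$, so $U=0$.

Suppose the Witt index is one. The discriminant field $F$ of $V$ is real quadratic; let $\chi_F$ be its character. For $t$ prime to the level, the action of the diagonal matrices in the Weil representation gives
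$$c_{t\mu}(0)=\chi_F(t)\,c_\mu(0)\qquad(g\in\mathcal H).\tag{4.4}$$
In particular $c_0(0)=0$. Hence $\Lambda=\Lambda(\cdot,g)$ is pluriharmonic and integrable, and $\mathcal K\Lambda=\Lambda$ by the mean value property on the bidisc.

Fix $z_0$ and put $\phi=|\Lambda-\Lambda(z_0)|$. Then $\phi\le\mathcal K\phi$, and the two sides have equal integrals, so they are equal. At $z_0$ this says that $\phi$ vanishes nearby. Thus $\Lambda$ is constant, and Lemma 1.1 gives
$$\Lambda(z,g)=\langle g,u_e\rangle.\tag{4.5}$$
By (4.1) and (4.2), $U=\operatorname{Res}E_0(s;u_e)$.

### Compact Shimura curves

We use spinor characters in the manner of Kneser [13]; compare [20]. Let $H=\mathrm{SO}(V)=B^\times/\mathbb G_m$. Let $K\subset H(\mathbb A_f)$ be a compact open subgroup that preserves $M$ and acts trivially on $A$. Extend $\vartheta$ in the usual way [14, §1] to a function on $[H]=H(\mathbb Q)\backslash H(\mathbb A)$, and give $[H]$ volume one.

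By strong approximation, $H(\mathbb Q)H(\mathbb R)K$ is a normal subgroup of finite index in $H(\mathbb A)$. The characters of the quotient are the $\chi\circ\operatorname{Nrd}$, for quadratic idele class characters $\chi$ trivial on $\mathbb R^\times\operatorname{Nrd}(K)$. The form $I$ is the mean of $\vartheta$ over the image of this subgroup in $[H]$. Hence
$$I=\sum_\chi I^\chi,\qquad I^\chi=\int_{[H]}\vartheta(\tau,g)\,\chi(\operatorname{Nrd}g)\,dg .$$
We may let $\chi$ range over all even quadratic characters, because the extra integrals vanish. The Siegel–Weil formula [14, Theorem 4.1] gives $I^1=E_{-1/2}(\frac12;\varphi_0)$. So $U=\sum_{\chi\ne1}I^\chi$, and its constant term is zero.

By Witt's theorem, the vectors with $Q(x)=-m$ form the $H(\mathbb Q)$-orbit of $x_0$. Its stabilizer is the torus $S$ attached to $F_m^\times/\mathbb Q^\times$. After unfolding, the corresponding term of $I^\chi$ is $\int_{[S]}\chi\circ\operatorname{Nrd}$ times an orbital integral over $S(\mathbb A)\backslash H(\mathbb A)$, twisted by $\chi\circ\operatorname{Nrd}$.

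The first factor vanishes unless $\chi\in\{1,\chi_m\}$, and it is the same for these two characters. Since $\chi_m$ is trivial at infinity, twisting by $\chi_m$ multiplies the $\mu$-component of the orbital integral by $\prod_p\sigma_p(m,\mu)$.

To find the shape of these terms, let $x\in M^\sharp$ have $Q(x)=-m$. Let $t$ be the signed distance from the geodesic $\{z\ni x\}$, so that $R(x,z)=2m\cosh^2t$. If the associated closed geodesic has length $l_x$, the orbit $\Gamma x$ contributes to $I$ the multiple
$$\frac{l_x}{\operatorname{area}(X)}\,v\,q^{-m}\int_{\mathbb R}e^{-4\pi mv\cosh^2t}\cosh t\,dt=\frac{l_x}{2\sqrt m\,\operatorname{area}(X)}\;v^{1/2}\,\bar q^{\,m}\tag{4.6}$$
of $\varphi_x$. The form $I^1$ is the average of the forms $I$ belonging to the finitely many components. It therefore has the shape announced before (2.5), with $b_\mu(m)\ge0$.

Since $U\in\mathcal N$, we conclude that $U=v^{1/2}\bar h$ and that $h\in\mathcal H$ is a cusp form. This completes the proof of Theorem 2.5. ∎

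### Units

Let $f$ be weakly holomorphic with rational coefficients. We prove the last assertion of Theorem II.

In the Hilbert case, let $\operatorname{pr}$ be the orthogonal projection of $\mathbb C[A]$ onto the invariants. It is defined over $\mathbb Q$ by [16]. By (4.2) and (4.5), $U=\frac6\pi\operatorname{pr}(u_e)$.

The regularized integral of a level one modular function is $\frac\pi3$ times the constant term of its product with $1-24\sum_k\sigma_1(k)q^k$ [3, §9]. Hence $\frac12[f,U]=\langle g,u_e\rangle$ for a rational invariant vector $g$. After scaling, suppose $g$ is integral. Then
$$\langle g,u_e\rangle=-\log|\beta|,\qquad \beta=\prod_{j=1}^{N-1}\big(1-\exp(2\pi ij/N)\big)^{\langle g,\varphi_{je/N}\rangle}.$$
By (4.4), Galois automorphisms send $\beta$ to $\beta^{\pm1}$ according to $\chi_F$, so $\beta\in F$. Each factor generates a Galois stable ideal, so $(\beta)=(\beta)^{-1}$. Thus $\beta$ is a unit of $F$.

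In the Shimura curve case, $l_x\in\mathbb Q\log\varepsilon_{F_m}$ and $\operatorname{area}(X)\in\mathbb Q\pi$. By (4.6), the coefficients of $q^m$ in $h$ lie in $\mathbb Q\cdot\log\varepsilon_{F_m}/(\pi\sqrt m)$.

By Serre and Stark [21], holomorphic forms of weight $\frac12$ on congruence subgroups are spanned by unary theta series. Hence
$$h=\sum_N\iota_N(\Theta_N),\qquad \Theta_N=\sum_{j\in\mathbb Z}q^{j^2/4N}\varphi_{j\bmod 2N}.$$
Here $N$ runs over finitely many integers in distinct square classes, and $\iota_N$ is a linear map on the even part of $\mathbb C[\mathbb Z/2N]$. The components of these series with $0\le j\le N$ are linearly independent. So each $\iota_N$ is equivariant, and its entries lie in $\mathbb Q\cdot\log\varepsilon_{F_N}/(\pi\sqrt N)$.

Bruinier and Schwagenscheidt [7] show that $(f_1,\Theta_N)\in\mathbb Q\cdot\pi/\sqrt N$ for every weakly holomorphic $f_1$ with rational coefficients and the same weight and type as $\Theta_N$. Therefore
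$$(f,h)=\sum_N({}^t\iota_Nf,\Theta_N)\in\sum_N\mathbb Q\log\varepsilon_{F_N}.\qquad∎$$

### Degrees

Let $r=2$ and $Q(x)=m>0$. In polar coordinates around $D_x$ [14, (3.22)–(3.23)], we have $R(x,z)=2m\sinh^2t$ and
$$|\Omega^n|=n\sinh t\,\cosh^{n-1}t\;dt\,\frac{d\theta}{2\pi}\;\big|\Omega^{n-1}|_{D_x}\big| .$$
The constant is fixed by the fact that $-2\pi\Omega$ restricts to the hyperbolic area form on each normal disc.

Let $d(m)$ denote the right side of Main Theorem 2.6(iii). The $\theta_i$ have no terms of positive index, so $I_m=\operatorname{Av}\vartheta_m$. Unfolding and substituting $\xi=v\sinh^2t$ gives
$$I_m(v)=-\frac n2\,d(m)\int_0^\infty e^{-4\pi m\xi}(1+\xi/v)^{n/2-1}\,d\xi .$$
Hence $(\mathbf RI)_m=I_m'+\ell I_m/v-4\pi mI_m$ tends to $\frac n2d(m)$. On the other hand, $\mathbf RI=\frac n2E_{\ell+2}(s_0;\varphi_0)$, by Proposition 3.2 and (2.3). This proves (iii). ∎

## §5. Examples

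**Example 5.1.** Take $M=\mathrm{Mat}_2(\mathbb Z)$ with $Q=\det$, and $f=j-744$. Then $\Psi(f)=j(z_1)-j(z_2)$, $w_M=C_1\varphi_0$, and
$$a(1,s;\varphi_0)=-\frac{4\pi^{(s+3)/2}}{\Gamma(\frac{s+3}2)\,\zeta(s+1)}\,\varphi_0 .$$
Theorem I becomes
$$\frac9{\pi^2}\int_{\mathcal F_T^2}\log|j(z_1)-j(z_2)|^2\,d\mu=24\Big(\log(4\pi T)-\frac32-\frac{\zeta'(-1)}{\zeta(-1)}\Big)+o(1).$$

**Example 5.2.** For $X_0(N)$ with $N$ squarefree, let $M$ consist of the matrices $\left(\begin{smallmatrix}a&b/N\\c&-a\end{smallmatrix}\right)$ with $a,b,c\in\mathbb Z$, and let $Q=N\det$. All $u_e$ vanish. If $\gamma_j$ has lower left entry $c_j$, then $\lambda_j=1/\gcd(c_j,N)$. A prime $p\mid N$ divides $c_j$ for a proportion $1/(p+1)$ of the cosets. Thus
$$w_M=\Big(C_1+\frac12\sum_{p\mid N}\frac{p-1}{p+1}\log p\Big)\varphi_0 .$$
For these lattices, $\kappa_X(f)=\kappa_E(f)$ whenever the integral converges.

**Example 5.3.** In general, convergence does not imply that equality. Take $M=p\,\mathrm{Mat}_2(\mathbb Z)$ with $Q=\det$, for a prime $p$. There are $p(p+1)$ lattices $\Xi\subset\mathbb Q^2$ such that $p\Xi\subset\mathbb Z^2$ with cyclic quotient of order $p^2$. The matrices with columns in $\Xi$ form an even unimodular lattice $M_\Xi\supset M$, whose characteristic function $1_\Xi$ lies in $\mathcal H$. Put
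$$g=\sum_\Xi(1_\Xi-1_{\mathbb Z^2}).$$
Then $c_0(0)=0$ and $\kappa_E(g)=0$.

We have $\langle1_\Xi,u_{e_j}\rangle=-\log k$, where $e_j/k$ is primitive in $M_\Xi$. The values $k=1,p,p^2$ occur for $p^2$, $p-1$ and $1$ of the lattices respectively, while $k=p$ for $\mathbb Z^2$. Hence
$$\delta(g;w_M)=(p^2-1)\log p .$$

This can be confirmed independently. We have $\Lambda(z,1_{\mathbb Z^2})=-\frac12\log(2y_1y_2|\eta(z_1)\eta(z_2)|^4)$. Summing over $\Xi$ amounts to summing over cyclic isogenies of degree $p^2$ in the variable $z_1$. That operation sends $\log(y|\eta|^4)$ to
$$p(p+1)\log(y|\eta|^4)-2(p^2-1)\log p .$$
So $\Lambda(z,g)$ is the constant $(p^2-1)\log p$.

The vector $g$ is fixed by $K=\mathrm{GSpin}(V)(\mathbb A_f)\cap \mathrm{GL}_2(\hat{\mathbb Z})^2$, whose Shimura variety is connected. Thus the formula of [14] does not extend unchanged to the exceptional cases, even on the full Shimura variety and with a convergent integral.

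**Example 5.4.** Let $p\equiv1\pmod4$ be prime, and let $F=\mathbb Q(\sqrt p)$. Take $M=\mathbb Z^2\oplus\mathcal O_F$ with $Q(a,b,\xi)=pab+\mathrm N(\xi)$. Identify $A$ with the binary quadratic forms over $\mathbb F_p$ so that $pQ$ is proportional to the discriminant. Define $g(t\,l^2)=\big(\frac tp\big)$ for nonzero linear forms $l$, and $g=0$ elsewhere.

For every $y\in A$ we have $\sum_{\xi\in\mathbb P^1(\mathbb F_p)}\big(\frac{y(\xi)}p\big)=p\,g(y)$. By a Gauss sum evaluation, $g$ is therefore an eigenvector of the Fourier transform. It is also fixed by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, whose conjugates generate $\mathrm{SL}_2(\mathbb Z)$. So $g\in\mathcal H$.

Take $e=(1,0,0)$, and change the sign of $g$ if necessary so that $g(e/p)=1$. By (4.5) and Dirichlet's class number formula,
$$\kappa_X(g)=-\sum_{j=1}^{p-1}\Big(\frac jp\Big)\log\big|1-\exp(2\pi ij/p)\big|=2h_F\log\varepsilon_F,\qquad \kappa_E(g)=0 .$$

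**Example 5.5.** Let $V$ be any anisotropic space of signature $(1,2)$. Choose $x_0$ with $Q(x_0)=-m<0$ in an even lattice $M_0$, and put $M=dM_0$ and $\mu=x_0+M$. For sufficiently divisible $d$, local constancy gives $\sigma_p(m,\mu)=1$ for all $p$. Also $b_\mu(m)>0$, by (4.6). So $h\ne0$, and $\kappa_X(g)\ne\kappa_E(g)$ for some $g\in\mathcal H$ with integral coefficients.

## §6. Complements

A Shimura variety in the sense of [14] is a finite union of quotients $X$, attached to lattices in the genus of $M$. Weighting Theorem I by their volumes gives the formula for the full variety in both exceptional cases.

The truncation depends on the chosen matrix model, but other heights are easily accommodated. By (3.1) and (3.7), cutting the $i$-th piece at height $t_iT$ changes $\operatorname{Av}_T\Phi(f)$ by $\frac3{\pi J}\sum_i[f,\theta_i]\log t_i+o(1)$.

Binary spaces are not treated here. They have $s_0=0$, and Lemma 2.1 does not apply. In signature $(0,2)$, where $X$ is a point, Schofer [19] computed the average over all components.
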